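# Casimir and Helmholtz forces in one dimension: exact bounds and sign rules for arbitrary boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Helmholtz force $F_{\rm H}$, the fluctuation-induced force at fixed magnetization, is known to take both signs in the Ising chain. We derive rules for its sign that hold at finite length $N$ and at every temperature. For Dirichlet (free) boundary conditions we prove that $mh-2/[N(1-m^2)]<F_{\rm H}<mh$, where $h$ is the bulk field conjugate to the magnetization $m$. The known repulsion is thus entirely due to the bulk term $mh$, and the force in excess of the bulk pressure is always attractive. For arbitrary surface fields and end-to-end coupling, the force at fixed $m$ changes sign at most once as a function of $N$. It is never repulsive when the Casimir force in the reversed field is repulsive. Finally, we obtain the $1/N$ tail of the force for every model with a finite positive transfer matrix. For up to four free chains sharing one constraint the tail is always attractive, while for five or more it can be repulsive.

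## 1. Introduction

We first define the forces, since the canonical ensemble (CE) admits more than one choice. Lengths are measured in lattice spacings and energies in units of $k_BT$. Negative forces are attractive.

Consider a system of length $N$. In the grand canonical ensemble, with field $h$ and bulk pressure $\ln\lambda(h)$, the Casimir force is $F_{\rm Cas}=\partial_N\ln Z_{\rm GC}-\ln\lambda$.

In the CE the total magnetization $M=mN$ is prescribed. Let $Z(N,M)$ be the partition function and $a(m)=mh-\ln\lambda$ the bulk Helmholtz free energy density, with $h=a'(m)$. The excess free energy is $-\ln\Phi$, where

$$\Phi(N,M)=Z(N,M)\,e^{Na(M/N)}. \tag{1.1}$$

Three forces are in use:

$$F_{\rm H}=\partial_N\ln Z\big|_M+a(m),\qquad \mathcal F=\partial_N\ln\Phi\big|_M,\qquad F_m=\partial_N\ln\Phi\big|_m. \tag{1.2}$$

The first is the Helmholtz force of Dantchev and Rudnick [1], who hold the magnetization density of the reference bulk fixed when differentiating. The second equals $\partial_N\ln Z|_M-\ln\lambda$. It is the pressure of the finite system minus that of the bulk at the same $m$, a definition considered by Gross et al. [8, 9]. The third is the fixed-density force, used for the Gaussian model in Ref. [6]. For the Ising chain all three coincide at $M=0$. In general

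$$F_{\rm H}=mh+\mathcal F, \tag{1.3}$$

where $mh$ depends neither on the length nor on the boundary conditions.

The closest earlier work is that of Dantchev, Tonchev and Rudnick [3] on the Ising chain with Dirichlet boundary conditions (DBC's). They proved that the Casimir force is attractive for all $h\neq0$, and found that $F_{\rm H}$ can have either sign. They closed by asking how generic this behavior is.

Sign changes have also been found for periodic and antiperiodic boundary conditions (PBC's and ABC's) [1, 2], for a defect bond [4], and in the Nagle–Kardar and Gaussian models [5, 6]. The Casimir force of a chain with an impurity is treated in Ref. [7], and the magnetization distribution of the finite chain in Ref. [11]. For the chain, the sign of the Helmholtz force has been inferred from plots at selected parameters and from asymptotes of scaling functions. We know of no earlier sign rule valid at all lengths and temperatures. Here we establish such rules.

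The plan of the paper is the following. Section 2 recalls the partition function. Section 3 gives the bounds on the force, and Sec. 4 classifies the sign of $F_m$ for arbitrary boundary conditions. Section 5 answers the question of genericity for quasi-one-dimensional models. Section 6 summarizes the results, and the technical steps are proved in the appendices.

## 2. The canonical partition function with arbitrary boundary conditions

We consider $N$ spins $S_i=\pm1$ with coupling $K>0$, and set

$$t=e^{-2K},\qquad z=t^2,\qquad c=1-z,\qquad p=\frac{N+M}{2},\qquad q=\frac{N-M}{2}.$$

We omit the factor $e^{K(N-1)}$ from $Z$ and the term $-K$ from $a$, which changes none of the forces. Each domain wall then has weight $t$.

The boundary conditions enter through a weight $b(S_1,S_N)\ge0$ that is not identically zero. An end-to-end bond $K_a$ and surface fields $h_1,h_N$ give

$$b(S_1,S_N)=\exp(K_aS_1S_N+h_1S_1+h_NS_N). \tag{2.1}$$

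Without surface fields, $K_a=0,K,-K$ correspond to DBC's, PBC's and ABC's. We write $b_\pm=b(\pm,\pm)$ and $b_0=b(+,-)+b(-,+)$, and introduce

$$G(p,q)={}_2F_1(-p,-q;1;z)=\sum_{j\ge0}\binom pj\binom qj z^j,\qquad \vartheta=z\frac{\partial}{\partial z}. \tag{2.2}$$

A row of $p$ equal spins can be cut into $j+1$ domains in $\binom{p-1}{j}$ ways. Counting domains as in Refs. [1, 11], one obtains

$$Z=b_0\,t\,G(p-1,q-1)+\frac{b_+}{q}\,\vartheta G(p-1,q)+\frac{b_-}{p}\,\vartheta G(p,q-1). \tag{2.3}$$

For real $p,q$ this is the interpolation used in Refs. [1, 3] to define the derivatives. By Eq. (B.1) it is positive for $p,q>1$, and for $p,q\geq1$ if $b_0>0$. Forces are always understood in this range. For DBC's it reduces to (see Appendix A)

$$Z^{(D)}=\frac{2t\,G+(1-t)\,\mu\,\vartheta G}{1+t},\qquad \mu=\frac1p+\frac1q=\frac{4}{N(1-m^2)}. \tag{2.4}$$

The bulk field and the two eigenvalues of the transfer matrix are [2]

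$$e^{\pm h}=\frac{y\pm tm}{\sqrt{1-m^2}},\qquad \lambda_{1,2}=\frac{y\pm t}{\sqrt{1-m^2}},\qquad y=\sqrt{1-cm^2}, \tag{2.5}$$

with $\lambda=\lambda_1$.

In terms of $A=\lambda e^{-h}$ and $B=\lambda e^{h}$, the eigenvalue equation reads $(A-1)(B-1)=z$. Differentiating it with respect to $h$, with $d\ln\lambda/dh=m$, gives $p(A-1)/A=q(B-1)/B$. Calling this common value $r_0$, we have

$$A=\frac{p}{p-r_0},\qquad B=\frac{q}{q-r_0},\qquad r_0^2=z(p-r_0)(q-r_0),\qquad 0<r_0<\min(p,q). \tag{2.6}$$

## 3. Bounds on the Helmholtz force within the canonical ensemble

Our first result is the following.

*For DBC's, every $K>0$ and all real $p,q\ge1$,*

$$-\frac{2}{N(1-m^2)}<\mathcal F^{(D)}=F_{\rm H}^{(D)}-mh<0. \tag{3.1}$$

*For arbitrary boundary conditions, every $K>0$ and all real $p,q\ge2$,*

$$|F_{\rm H}-mh|<\frac1{p-1}+\frac1{q-1}. \tag{3.2}$$

Equation (3.1) covers every chain that is not fully aligned. It shows that a free chain always has a lower pressure than the bulk at the same magnetization. The force $F_{\rm H}^{(D)}$ itself is attractive at $M=0$ for all $N$ and $K$, and repulsive whenever $N(1-m^2)mh\ge2$.

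Integrating Eq. (3.1) gives $\Phi^{(D)}(N+2,M)<\Phi^{(D)}(N,M)$. The attraction therefore does not depend on the interpolation between integer lengths.

For comparison, Eq. (3.14) of Ref. [3] states that in the scaling regime, with $x_t=2Nt\gg1$,

$$NF_{\rm H}^{(D)}\simeq\frac{m^2x_t}{2\sqrt{1-m^2}}-\frac{3/2-\sqrt{1-m^2}}{1-m^2}. \tag{3.3}$$

The first term is the scaling form of $Nmh$. The second shows that the constant 2 in Eq. (3.1) cannot be lowered below $3/2$.

### 3.1. On some inequalities for the Gauss hypergeometric function

Define

$$r=\vartheta\ln G,\qquad v=\vartheta r,\qquad \delta=r_0-r,\qquad \Pi=(p-r)(q-r).$$

In Appendix B we prove that, for $p,q\ge1$,

$$0<r<r_0,\qquad 0<v\le\frac{r(q-r)}{q},\qquad cv=\delta\,[r+r_0+z(N-r-r_0)], \tag{3.4}$$

$$\partial_pr<\frac{v}{p-r},\qquad \partial_p\ln G<\ln\frac{p}{p-r}, \tag{3.5}$$

$$\ln A-\frac1p<\partial_p\ln G<\ln A<\partial_p\ln\vartheta G<\ln A+\frac1p. \tag{3.6}$$

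By symmetry, the same relations hold with $(p,A)$ and $(q,B)$ interchanged. They control the force because $AB=\lambda^2$, so that

$$2\mathcal F=(\partial_p+\partial_q)\ln Z-\ln(AB). \tag{3.7}$$

### 3.2. On the force for DBC's

We begin with the lower bound. By Eq. (2.4), $Z^{(D)}$ is a positive combination of $G$ and $\mu\,\vartheta G$. Since $\partial_p\ln\mu=1/N-1/p$, Eq. (3.6) shows that both have a logarithmic $p$-derivative larger than $\ln A-1/p$. The same is then true of $Z^{(D)}$. Adding the corresponding inequality for $q$ gives $2\mathcal F^{(D)}>-\mu$, as claimed.

For the upper bound, assume without loss of generality that $p\ge q$. Write

$$Z^{(D)}=\frac{2t}{1+t}\,G\,(1+k),\qquad k=\frac{1-t}{2t}\,\mu r,\qquad \Sigma=\frac{p^2+q^2}{N}=N-\frac2\mu .$$

Note that $(\partial_p+\partial_q)\ln\mu=-\Sigma/(pq)$ and $(p-r_0)(q-r_0)=\Pi-\delta(N-r-r_0)$. Equations (3.5) and (3.7), together with $\ln x\le x-1$, give

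$$2\mathcal F^{(D)}<-\frac{\delta(N-r-r_0)}{\Pi}+\frac{k}{1+k}\left[\frac{v(N-2r)}{r\Pi}-\frac{\Sigma}{pq}\right]. \tag{3.8}$$

The arithmetic–geometric mean inequality applied to Eq. (2.6) yields $2r_0\le t(N-2r_0)$. Hence $r+r_0\le t(N-r-r_0)$. The last relation in Eq. (3.4) then gives $cv\le t(1+t)\,\delta(N-r-r_0)$, that is,

$$\delta(N-r-r_0)\ge\frac{1-t}{t}\,v=\frac{2kv}{\mu r}\ge\frac{k}{1+k}\,\frac{2v}{\mu r}.$$

The same inequality for $r_0$ shows that $2r<N/2\le\Sigma\le p$. Inserting these estimates and the bound on $v$ into Eq. (3.8), we arrive at

$$\frac{1+k}{k}\,2\mathcal F^{(D)}<\frac{v(\Sigma-2r)}{r\Pi}-\frac{\Sigma}{pq}\le\frac{\Sigma-2r}{q(p-r)}-\frac{\Sigma}{pq}=\frac{r(\Sigma-2p)}{pq(p-r)}<0.$$

This completes the proof of Eq. (3.1). ∎

### 3.3. On the force for other boundary conditions

Let $\epsilon=1/(p-1)+1/(q-1)$. The derivative $\partial_N\ln Z|_M$ is a weighted average of the logarithmic derivatives of the three terms in Eq. (2.3). By Eq. (3.6), each of these differs by less than $\epsilon/2$ from $\ln\lambda$ evaluated at the shifted arguments of that term.

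To undo the shift, put $\eta=\frac12\ln(p/q)$. Then $\sinh h=t\sinh\eta$, so that

$$\left|\frac{d\ln\lambda}{d\eta}\right|=|m|\,\frac{t\cosh\eta}{\cosh h}\le1 .$$

Each shift changes $\eta$, and hence $\ln\lambda$, by less than $\epsilon/2$. Thus $|\mathcal F|<\epsilon$, which is Eq. (3.2). ∎

## 4. On the sign of the force for arbitrary boundary conditions

At fixed $m$ the sign can be classified completely. Define

$$Q(w)=b_++b_0w+b_-w^2,\qquad w_\pm=\frac{\pm y-tm}{1+m}. \tag{4.1}$$

*For every $K>0$, $|m|<1$ and arbitrary boundary conditions, one of two cases occurs.*

*(i) If $Q(w_-)\le0$, then $\Phi(N,mN)$ is completely monotone: $(-\partial_N)^j\Phi>0$ for all $j\geq0$. The force $F_m$ is attractive at all lengths and weakens monotonically.*

*(ii) If $Q(w_-)>0$, there is a real number $N_*$ such that $F_m$ is repulsive for $N<N_*$ and attractive for $N>N_*$.*

*Case (i) occurs exactly when the Casimir force in the field $-h(m)$ is repulsive or zero.*

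In case (ii), $N_*$ may lie below the shortest admissible length, and the force is then attractive throughout. Otherwise $N_*$ is the only equilibrium length, and it is stable.

### 4.1. On a spectral representation of the partition function

Set $\nu_\pm=(1\pm m)/2$ and

$$\psi(w)=\nu_+\ln(1+tw)+\nu_-\ln(1+t/w),\qquad \psi'(w)=\frac{t\nu_+(w-w_+)(w-w_-)}{w(1+tw)(w+t)}.$$

Expanding $(1+tw)^{p-1}(1+t/w)^{q-1}$ on the unit circle shows that Eq. (2.3) is equivalent to

$$Z=\frac{t}{2\pi i}\oint_{|w|=1}\frac{Q(w)\,e^{N\psi(w)}}{w(1+tw)(w+t)}\,dw. \tag{4.2}$$

In Appendix C we show that the circle can be deformed into a curve on which $\psi$ is real, and which is symmetric about the real axis. Its upper half runs from $w_+$ to $w_-$. Along this arc $\psi$ decreases strictly from $\psi(w_+)=-a(m)$, while the ratio $|w-w_+|/|w-w_-|$ increases strictly from $0$ to $\infty$.

Equation (4.2) can be written as $Z=(2\pi i)^{-1}\oint e^{N\psi}R\,d\psi$, where

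$$R(w)=\frac{Q(w)}{\nu_+(w-w_+)(w-w_-)}=\frac{b_-}{\nu_+}+\frac1y\left[\frac{Q(w_+)}{w-w_+}-\frac{Q(w_-)}{w-w_-}\right].$$

We parametrize the upper arc by $E=\psi(w_+)-\psi(w)$, which ranges over $(0,\Delta)$ with $\Delta=\psi(w_+)-\psi(w_-)$. Combining the two halves of the contour gives

$$\Phi(N,mN)=\int_0^\Delta e^{-NE}\rho(E)\,dE,\qquad \rho(E)=\frac{\operatorname{Im}w}{\pi y}\left[\frac{Q(w_+)}{|w-w_+|^2}-\frac{Q(w_-)}{|w-w_-|^2}\right]. \tag{4.3}$$

The density $\rho$ is integrable and independent of $N$. Since $w_+>0$, we always have $Q(w_+)>0$.

If $Q(w_-)\le0$, then $\rho>0$, which gives complete monotonicity. Moreover, $-F_m$ and $\partial_NF_m$ are the mean and the variance of $E$ with respect to the weight $e^{-NE}\rho$. Both are positive, and (i) follows.

If $Q(w_-)>0$, the monotonicity of the ratio shows that $\rho$ changes sign exactly once, from positive to negative, at some $E_0$. Therefore

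$$-e^{NE_0}\,\partial_N\Phi\big|_m=\int_0^\Delta E\,e^{N(E_0-E)}\rho(E)\,dE$$

increases strictly from $-\infty$ to $+\infty$ as $N$ runs over the real line. Its unique zero is $N_*$, and (ii) follows.

### 4.2. On the relation to the Casimir force

In a field $H$ the symmetric transfer matrix has diagonal entries $e^{\pm H}$ and off-diagonal entries $t$. Its eigenvectors are $(1,(\lambda_j-e^H)/t)$. After multiplication by the end factor $e^{HS/2}$ they become proportional to $(1,w_j)$, with $w_j=(\lambda_je^{-H}-1)/t$. Hence

$$Z_{\rm GC}=c_1\lambda_1^{N-1}+c_2\lambda_2^{N-1},$$

where $c_j$ is a positive multiple of $Q(w_j)$.

Since $0<\lambda_2<\lambda_1$, the Casimir force has the sign of $-Q(w_2)$. For $H=-h(m)$, Eq. (2.5) gives $w_2=w_-$. This proves the last assertion. ∎

Thus $F_m$ and $F_{\rm Cas}(-h)$ are *never both repulsive*. For example, the Casimir force for ABC's is repulsive in every field [2], so $F_m$ for ABC's is attractive for all $N$, $K$ and $m$.

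### 4.3. On the case of zero magnetization

At $M=0$ the classification applies to $F_{\rm H}$ itself. Repulsion occurs at some $N\ge2$ if and only if it occurs at $N=2$. There Eq. (2.3) gives $Z=b_0t$ and $\partial_NZ=z(b_++b_-)/2$, while $a(0)=-\ln(1+t)$.

For the weights (2.1), therefore, $F_{\rm H}$ has a repulsive range if and only if

$$e^{2K_a}\,\frac{\cosh(h_1+h_N)}{\cosh(h_1-h_N)}>\frac{2\ln(1+t)}{t}. \tag{4.4}$$

The right-hand side lies between $2\ln2$ and $2$. For PBC's the condition becomes $e^{-2K}<\sqrt e-1$. For an open chain, opposing surface fields always attract, whereas strong parallel fields repel at short distances. This reverses the familiar rule for Casimir forces.

## 5. On the behavior of the force in general quasi-one-dimensional models

Consider now $N$ layers, each with finitely many states $x$ and an integer-valued, nonconstant layer magnetization $\sigma(x)$. We assume a transfer matrix with entries $T(x,x')>0$ and allow any nonzero boundary weight $b(x_1,x_N)\ge0$. This includes Ising, spin-$S$ and Potts bars of any finite cross-section.

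Let $d$ be the greatest common divisor of the differences of $\sigma$, so that $M\equiv N\sigma(x)\pmod d$. Since there is no preferred interpolation in $N$, we define

$$\mathcal F=\frac1d\ln\frac{\Phi(N+d,M)}{\Phi(N,M)},\qquad F_{\rm H}=mh+\mathcal F .$$

By Perron's theorem, $Z_{\rm GC}\simeq C(h)\lambda(h)^N$ with $C>0$. Denote $h$-derivatives by primes. Let $\chi=m'$ be the susceptibility and $\Gamma=C'/C$ the excess magnetization due to the ends. In Appendix D we prove the following.

*Uniformly for $h$ in any bounded interval,*

$$\mathcal F=\frac1N\left[-\frac12+\frac{m\chi'}{2\chi^2}-\frac{m\Gamma}{\chi}\right]+O(N^{-2}). \tag{5.1}$$

Suppose that the bulk is spin-flip symmetric. Then $NF_{\rm H}=Nmh-\frac12+O(|m|)+O(N^{-1})$. Here $mh>0$ for $m\ne0$, and $mh=m^2/\chi(0)+O(m^4)$. It follows that for every $\varepsilon>0$, all sufficiently large $N$ and bounded $h$,

$$F_{\rm H}<0\ \text{ if }\ M^2<(\tfrac12-\varepsilon)N\chi(0),\qquad F_{\rm H}>0\ \text{ if }\ M^2>(\tfrac12+\varepsilon)N\chi(0). \tag{5.2}$$

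The occurrence of both signs found in Ref. [3] is therefore shared by all these models. To leading order, the position of the sign change does not depend on the boundary conditions.

The attraction in Eq. (3.1), in contrast, is special to narrow systems. Take $n$ independent Ising chains with DBC's and fix only their total magnetization. With $m$ now the magnetization per spin, Eq. (5.1) becomes (see Appendix D)

$$\lim_{N\to\infty}N\mathcal F=n\,\frac{1-y}{y}-\frac{m^2}{1-m^2}-\frac{1}{2y^2}. \tag{5.3}$$

Since $1-m^2\le y^2\le1$, for $n\le4$ this is at most $4/y-3-3/(2y^2)\le-1/3$. For $m=4/5$ and $K\to\infty$ it tends to $(4n-19)/6$, which is positive for $n\ge5$.

Hence *five is the smallest number of free chains for which the tail of the excess pressure can be repulsive*. By continuity, the repulsion survives a weak coupling between the chains. It is an exact counterpart of the canonical repulsion found in mean-field theory for Dirichlet films [10].

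## 6. Concluding remarks and discussion

The main results are:

- For the Ising chain with DBC's, the pressure in excess of the bulk one is attractive at every length, temperature and magnetization with $|M|<N$, see Eq. (3.1). The repulsion reported in Ref. [3] comes from the term $mh$, which does not decay with distance.

- For any boundary conditions, $F_{\rm H}$ differs from $mh$ by at most an explicit amount of order $1/N$, see Eq. (3.2). The bound is uniform in temperature, so it includes the scaling regime.

- At fixed $m$ the force has at most one zero, and it is never repulsive together with the Casimir force in the reversed field. At $M=0$, Eq. (4.4) is the necessary and sufficient condition for repulsion.

- The sign change of $F_{\rm H}$ is generic in one dimension, see Eq. (5.2). The attraction of $\mathcal F$ for DBC's is not, see Eq. (5.3).

The tools have known antecedents. Comparison arguments for Riccati equations are an established way of bounding ratios of hypergeometric functions [12]. Moment representations of binomial coefficients, which correspond to $K=0$, appear in Ref. [13]. Appendix D uses the classical method for finite-size ensemble corrections and local limit theorems [14, 15], which was applied to the periodic chain in Ref. [2].

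Two questions about the chain remain open at finite $N$ and $M\ne0$. For general boundary conditions we have bounded $\mathcal F$ but not determined its sign. We have also not shown that $F_{\rm H}$, as opposed to $F_m$, has at most one zero in $N$.

## Appendix A. Proof of Eq. (2.4)

Put

$$g_j=\binom{p-1}{j}\binom{q-1}{j},\qquad e_j=\binom{p-1}{j}\binom{q-1}{j-1}+\binom{p-1}{j-1}\binom{q-1}{j}.$$

With $b_\pm=1$ and $b_0=2$, Eq. (2.3) reads $Z^{(D)}=\sum_j(e_j+2tg_j)z^j$. Pascal's rule gives

$$\binom pj\binom qj=g_j+e_j+g_{j-1},\qquad \mu j\binom pj\binom qj=e_j+2g_{j-1}.$$

Thus $(1+t)Z^{(D)}$ and $2tG+(1-t)\mu\,\vartheta G$ have the same coefficients, namely $e_j+2g_{j-1}$ for $t^{2j}$ and $e_j+2g_j$ for $t^{2j+1}$. ∎

## Appendix B. Proof of the relations (3.4)–(3.6)

Throughout, $p,q\ge1$ and $0<z<1$. Euler's transformation ${}_2F_1(\alpha,\beta;\gamma;z)=c^{\gamma-\alpha-\beta}\,{}_2F_1(\gamma-\alpha,\gamma-\beta;\gamma;z)$ gives

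$$G=c^{p+q+1}\,{}_2F_1(p+1,q+1;1;z),\qquad \vartheta G=pqz\,c^{p+q}\,{}_2F_1(p+1,q+1;2;z). \tag{B.1}$$

Hence $G>0$ for nonnegative arguments, and $\vartheta G>0$ for positive ones. The series (2.2) shows that $G(p-1,q)=(1-r/p)G$, so $0<r<\min(p,q)$.

The hypergeometric equation $\vartheta^2G=z(p-\vartheta)(q-\vartheta)G$ is equivalent to the Riccati equation

$$cv=z\Pi-r^2. \tag{B.2}$$

We use the following comparison principle. Let $Y$, $\omega$ and $f$ be analytic on $[0,1)$ and vanish at $z=0$. If $c\,\vartheta Y+\omega Y=f$, then

$$Y(z)=\int_0^z\exp\left[-\int_x^z\frac{\omega(u)\,du}{u(1-u)}\right]\frac{f(x)\,dx}{x(1-x)}.$$

Thus $f\ge0$ implies $Y\ge0$, and $f>0$ implies $Y>0$.

*Proof of Eq. (3.4).* Set $W=2r+z(N-2r)$. Applying $\vartheta$ to Eq. (B.2) gives

$$c\,\vartheta v+(W-z)v=z\Pi, \tag{B.3}$$

so $v>0$. Subtracting the equation for $r_0$ in (2.6) from Eq. (B.2) gives the last relation in Eq. (3.4), and hence $\delta>0$.

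Next put $V=r(q-r)/q$ and $X=V-v$. Equations (B.2) and (B.3) give $c\,\vartheta X=(W-z-2cr/q)v-r^2$. With $\omega=W-z-cr/q$ it follows that

$$
\begin{aligned}
c\,\vartheta X+\omega X&=\omega V-\frac rq(z\Pi-r^2)-r^2\\
&=V[\omega-z(p-r)-r]=\Big(1-\frac1q\Big)V(qz+cr)\ge0 .
\end{aligned}
$$

Therefore $v\le V$. In particular $2r\delta<cv<r$, so $\delta<1/2$.

*Proof of Eq. (3.5).* Let $U=v/(p-r)$ and $L=r(p+1,q)-r(p,q)$. From Eqs. (B.2) and (B.3),

$$
\begin{aligned}
(c\,\vartheta+W)\,\partial_pr&=z(q-r),\\
(c\,\vartheta+W)\,U&=z(q-r)+zU+cU^2,\\
(c\,\vartheta+W)\,L&=z(q-r)-zL-cL^2 .
\end{aligned}
$$

The first equation gives $\partial_pr>0$, and hence $L>0$. Applying the comparison principle to the differences of the equations, we find

$$L<\partial_pr<U. \tag{B.4}$$

Integration with respect to $dz/z$ from $0$ then yields

$$\ln\frac{G(p+1,q)}{G(p,q)}<\partial_p\ln G<\ln\frac{p}{p-r}. \tag{B.5}$$

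*Proof of Eq. (3.6).* Since $r<r_0$, Eq. (B.5) gives $\partial_p\ln G<\ln A$. Equation (3.4) with $p$ and $q$ interchanged gives $U\le r/p$. As $\vartheta G=rG$, it follows that $\partial_p\ln\vartheta G<\ln A+1/p$.

For the lower bounds, comparison of coefficients in Eq. (2.2) shows that

$$(p+1)[G(p+1,q)-G]=\vartheta G(p+1,q)=(qz+cr)\,G .$$

Equation (2.6) gives $qz+cr_0=r_0A$ and $p+r_0A=pA$. Consequently

$$\frac{G(p+1,q)}{G}=\frac{pA+1-c\delta}{p+1}>Ae^{-1/p},\qquad \frac{\vartheta G(p+1,q)}{\vartheta G}=c+\frac{qz}{r}>A .$$

The first inequality and Eq. (B.5) give $\partial_p\ln G>\ln A-1/p$. Finally, by Eqs. (B.4) and (B.5),

$$\partial_p\ln\vartheta G>\ln\frac{G(p+1,q)}{G}+\ln\Big(1+\frac Lr\Big)=\ln\frac{\vartheta G(p+1,q)}{\vartheta G}>\ln A .$$

This completes the proof. ∎

## Appendix C. On the contour of steepest descent

The integrand of Eq. (4.2) is holomorphic in the plane cut along $I_1=(-\infty,-1/t]$ and $I_2=[-t,0]$.

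The quadratic $\nu_+(w-w_+)(w-w_-)=\nu_+w^2+mtw-\nu_-$ is positive at $-1/t$ and negative at $-t$ and at $0$. Hence $w_+>0$ and $-1/t<w_-<-t$.

At $w=(A-1)/t>0$ one has $1+tw=A$ and $1+t/w=B$, and Eq. (2.6) gives $\psi'=0$. This point is therefore $w_+$, and $\psi(w_+)=-a(m)>0$. At $w_-$ both logarithms in $\psi$ are negative, so $\psi(w_-)<0$.

*Existence of the contour.* We have $\operatorname{Im}\psi=J(w)\operatorname{Im}w$, where

$$J(w)=\nu_+\int_{I_1}\frac{dx}{|w-x|^2}-\nu_-\int_{I_2}\frac{dx}{|w-x|^2}. \tag{C.1}$$

Along a ray $\arg w=\theta\in(0,\pi)$, both $\arg(1+tw)$ and $\arg(1+t/w)$ have positive derivatives with respect to $|w|$. Thus $\operatorname{Im}\psi$ increases from $-\nu_-\theta$ to $\nu_+\theta$. Each ray contains exactly one zero, and these zeros form a smooth arc.

The function $J$ tends to $+\infty$ at $I_1$ and to $-\infty$ at $I_2$. It is positive for large $|w|$, because the first integral is at least $1/(|w|+1/t)$ and the second is $O(|w|^{-2})$. Its zero set is therefore a compact subset of the cut plane.

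On the real axis $J=\psi'$, whose only zeros are the simple zeros $w_\pm$. Hence the arc ends smoothly at $w_+$ and $w_-$. Together with its mirror image it forms a closed curve homotopic to the unit circle in the cut plane. In the interior of the arc $\psi'\ne0$, so $\psi$ is strictly monotone. It decreases, since $\psi(w_+)>\psi(w_-)$.

*Monotonicity of the ratio.* The map $\zeta=(w-w_+)/(w-w_-)$ preserves the upper half-plane. It sends $I_1$ to an interval $I_1'$ of positive numbers and $I_2$ to an interval $I_2'$ of negative numbers. The Poisson measure $\operatorname{Im}w\,dx/|w-x|^2$ is invariant under such maps, so

$$\frac{\operatorname{Im}\psi}{\operatorname{Im}\zeta}=\nu_+\int_{I_1'}\frac{dx}{|\zeta-x|^2}-\nu_-\int_{I_2'}\frac{dx}{|\zeta-x|^2}.$$

Let $\arg\zeta$ increase from $0$ to $\pi$ at fixed $|\zeta|$. Then $|\zeta-x|$ increases for $x>0$ and decreases for $x<0$, so the right-hand side decreases strictly. The arc therefore meets each semicircle $|\zeta|={\rm const}$ at most once. Since $|\zeta|$ varies continuously from $0$ to $\infty$ along the arc, it is strictly increasing. ∎

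## Appendix D. Proof of Eqs. (5.1) and (5.3)

We first note that $\chi>0$. Indeed, given the even layers, the interior odd layers are independent, and their magnetizations have variances bounded below. The variance of $M$ thus grows linearly with $N$.

Choose $h=h(M/N)$. Fourier inversion gives

$$Z(N,M)=\frac{d}{2\pi}\int_{-\pi/d}^{\pi/d}Z_{\rm GC}(N,h+i\phi)\,e^{-M(h+i\phi)}\,d\phi .$$

Wielandt's theorem [16] states that attaching phases to the entries of a positive matrix strictly lowers its spectral radius, unless the phases have the form $e^{i\alpha}u(x)/u(x')$. Here the phases are $e^{i\phi\sigma(x')}$. They do not depend on $x$, so in the exceptional case $u$ is constant and $\phi\in2\pi\mathbb Z/d$. By compactness, the integral outside any fixed neighborhood of $\phi=0$ is exponentially small relative to $\lambda^Ne^{-Mh}$, uniformly for bounded $h$.

Near $\phi=0$ the leading eigenvalue is simple and analytic, and

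$$\ln\frac{\lambda(h+i\phi)}{\lambda(h)}-im\phi=-\frac{\chi\phi^2}{2}+O(\phi^3).$$

Laplace's method then gives, with the same uniformity,

$$\Phi(N,M)=\frac{d\,C(h)}{\sqrt{2\pi N\chi}}\left[1+\frac{g(m)}{N}+O(N^{-2})\right],$$

where $g$ is smooth. Replacing $N$ by $N+d$ changes $m$ by $-md/N+O(N^{-2})$, and changes $g(m)/N$ by $O(N^{-2})$. Hence

$$\mathcal F=-\frac1{2N}-\frac mN\,\frac{\partial}{\partial m}\ln\frac{C}{\sqrt\chi}+O(N^{-2}). \tag{D.1}$$

Since $\partial_m=\chi^{-1}\partial_h$, this is Eq. (5.1).

For one Ising chain, Eq. (2.5) gives $\chi=(1-m^2)y/t$. For DBC's, Eq. (2.2) of Ref. [3] gives

$$C=\frac1\lambda\left[\cosh h+\frac{\sinh^2h+t}{\sqrt{\sinh^2h+z}}\right]=\frac{1+y-(1-t)m^2}{y+t}=\frac{1+y}{1+t}.$$

For $n$ chains, $C$ is replaced by $C^n$ and $\chi$ by $n\chi$, while the operator $m\,\partial_m$ is unchanged. Inserting $m\,\partial_my=-(1-y^2)/y$ into Eq. (D.1) yields Eq. (5.3). ∎
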